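\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\theoremstyle{change}
\theorembodyfont{\slshape}
\newtheorem{thm}[subsection]{Theorem.}
\newtheorem{prop}[subsection]{Proposition.}
\newtheorem{lem}[subsection]{Lemma.}
\newtheorem{cor}[subsection]{Corollary.}
\newtheorem{conj}[subsection]{Conjecture.}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[subsection]{Definition.}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On the orders of points on curves in tori over finite fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Let $q$ be a power of a prime number $p$. A point $P$ of the torus
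$\Gm^n(\Fb)$ has a degree $d=[\F_q(P):\F_q]$ and a finite order $N$.
The degree is the order of $q$ modulo $N$, so that $d\le N<q^d$. The
points of $\ell$-power order, for a fixed prime $\ell\ne p$, show that
$N$ can be as small as a constant times $d$. We ask how small $N$ can
be when $P$ is confined to a fixed curve. For $m$ in $\Z^n$ we write
$x^m=x_1^{m_1}\cdots x_n^{m_n}$ and $|m|=\sum_i|m_i|$.

\begin{defi}
Let $n\ge2$. A closed, geometrically irreducible curve $C$ in $\Gm^n$
over $\F_q$ is {\sl nondegenerate} if no monomial $x^m$ with $m\ne0$ is
constant on $C$.
\end{defi}

\begin{conj}[Poonen]\label{conj}
For every nondegenerate curve $C$ there is a $c>0$ such that the points
of $C(\Fb)$ of degree $d>1$ have order at least $q^{cd}$.
\end{conj}

This is a special case of a statement on subvarieties of semiabelian
varieties, recorded by Voloch in \cite{Voloch}. It is meant as a
substitute for the finiteness of the set of torsion points on such a
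curve in characteristic zero \cite{Lang}.

The known lower bounds are much weaker. A relation $x^m(P)=1$ also holds
at the $d$ conjugates of $P$, hence $|m|\gg d$ by B\'ezout's theorem,
and the pigeonhole principle gives
\begin{equation}\label{trivial}
N\gg d^n .
\end{equation}
For the line $x+y=1$ in characteristic two and $N$ prime, Kedlaya and
Yekhanin \cite{KY} obtained $N\ge 3d^2/4$ in their work on locally
decodable codes. Schefer \cite{Schefer} uses the same mechanism to count
torsion points. Voloch \cite{Voloch}, extending work of von zur Gathen
and Shparlinski \cite{GS}, proved the following for a point $(a,b)$ on an
absolutely irreducible plane curve $F(x,y)=0$ such that $F(x,0)$ is not a
monomial. If $a$ has large degree $d$ and order less than $d^{2-\eps}$,
then $b$ has order at least $\exp(c(\log d)^2)$; see also
\cite[\S6]{Burkhart}. This says nothing when both coordinates have order
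about $d^2$. We know of no earlier improvement of the exponent in
\eqref{trivial} that holds for all points of a curve over a fixed finite
field.

More is known in large characteristic; see \cite{CKSZ} for a curve
reduced modulo varying primes. Stepanov's method, in the form developed
by Garc\'\i a and Voloch \cite{GV} and by Corvaja and Zannier \cite{CZ},
leads to the exponent $3$ for plane curves when $p$ is large in terms of
$N$. But the estimate of \cite{CZ}, like the recent incidence theorem of
Lewko \cite{Lewko}, contains a term inversely proportional to $p$, which
dominates when $p$ is fixed. (For a use of Stepanov's method in arbitrary
finite fields, to estimate sumsets of subgroups, see \cite{CCS}.) These
methods count all points of the curve in a given finite group, and for
that problem the exponent $2$ cannot be improved. Indeed, if $r$ is a
power of $2$, the roots $t$ of $t^{r+1}+t+1$ in characteristic two give
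$r+1$ points $(t,t^{r+1})$ of the line $x+y=1$, all in one cyclic group
of order $r^2+r+1$.

In this article we show that a single Galois orbit cannot behave in this
way. For every nondegenerate curve, in every characteristic, we prove
that
$$
N\gg d^{\,n+1-\eps},\qquad\text{and that}\qquad
N\gg d^{\,2n-1-\eps}\quad\text{if $N$ is prime.}
$$
For plane curves this replaces the exponent $2$ by $3-\eps$, which is, up
to $\eps$, what Stepanov's method gives in large characteristic. These
bounds are polynomial, and we do not decide Conjecture~\ref{conj}.

The text is organized as follows. Section~\ref{main} states the theorems
in a form that is uniform in $q$ and in the curve, and lists some
consequences. Section~\ref{coord} contains the elementary facts on
functions of small degree, and a change of coordinates.

Section~\ref{equi} concerns the action of Frobenius on the group $G$
generated by the coordinates of $P$, taken modulo constants. We deduce
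from a theorem of Bourgain that, after a small extension of $\F_q$, every
character value of $G$ is either fixed or has an orbit with small mean.
This is the only deep result that we use.

Section~\ref{small} adapts Voloch's theorem to our setting. It is needed
when some monomial in the coordinates generates a much smaller group than
$G$.

Section~\ref{prod} contains the main construction. The $Q^n$ monomials
with exponents less than a constant $Q$ span a space of dimension $O(Q)$.
We multiply about $\log d/\log Q$ Galois conjugates of this space, and
obtain a subspace of $\F_q(P)$ of dimension somewhat less than $d$. Its
elements in $G$, even after multiplication by about $d^{n-1}$ further
monomials, cover only a small part of $G$. Products of a Riemann--Roch
space with a Frobenius twist of another occur in Bombieri's version of
Stepanov's method \cite{Bombieri}. Here there are many factors, and the
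twists are chosen at random.

Section~\ref{coll} shows that for random twists the resulting products,
about $d^{2n-1}$ in number, rarely coincide, unless this is forced by $G$
or by one of boundedly many of its subgroups. Section~\ref{proofs}
compares the two estimates, and deals with those subgroups by induction
on $n$.

\section{The main results.}\label{main}
Let $X$ be a smooth, projective, geometrically irreducible curve over
$\F_q$. A {\sl system of size $n$} on $X$ is a tuple $x=(x_1,\ldots,x_n)$
in $\F_q(X)^*$ such that $x^m$ is nonconstant for all $m\ne0$. Let $D$ be
the smallest effective divisor such that all $x_i$ and $x_i^{-1}$ lie in
the Riemann--Roch space $L(D)$. We call $\deg D$ the {\sl degree} of the
system.

Throughout, $P$ is a point of $X(\Fb)$ outside the support of $D$, and
$d=[\F_q(P):\F_q]$. We let $g_i$ be the class of $x_i(P)$ in
$\F_q(P)^*/\F_q^*$, we write $g^m$ for the class of $x^m(P)$, and we put
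$$
G:=\langle g_1,\ldots,g_n\rangle\subset\F_q(P)^*/\F_q^* .
$$
This group is cyclic, and its order divides the order of the point $x(P)$
of $\Gm^n$.

\begin{thm}\label{thmA}
Let $p$ be a prime, and let $n\ge2$, $\delta\ge1$ and $\eps>0$. There is
a $c=c(p,n,\delta,\eps)>0$ such that for all powers $q$ of $p$, all
systems of size $n$ and degree at most $\delta$ over $\F_q$, and all $P$,
$$
|G|\ge c\,d^{\,n+1-\eps}.
$$
\end{thm}

\begin{thm}\label{thmB}
The constant $c$ can be chosen such that moreover
$|G|\ge c\,d^{\,2n-1-\eps}$ whenever $|G|$ is $1$ or a prime number.
\end{thm}

We give three consequences. Their implied constants depend on $\eps$ and
on the data fixed in each statement.

\begin{cor}\label{cor1}
Let $C\subset\Gm^n$ be a nondegenerate curve over $\F_q$. A point of
$C(\Fb)$ of degree $d$ has order $N\gg d^{\,n+1-\eps}$. If $N$ is prime,
then $N\gg d^{\,2n-1-\eps}$.
\end{cor}

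\begin{cor}\label{cor2}
Let $f_1$ and $f_2$ be nonzero elements of $\F_q[t]$ that are
multiplicatively independent modulo constants. For $N\ge1$, every
irreducible common factor of $f_1^N-1$ and $f_2^N-1$ has degree
$O(N^{1/3+\eps})$.
\end{cor}

The greatest common divisor itself has degree $\gg N$ for infinitely many
$N$; see \cite{Silverman}. The last corollary lowers the exponent $1/2$
of Kedlaya and Yekhanin.

\begin{cor}\label{cor3}
Fix $a_1,a_2,a_3$ in $\F_q^*$. Let $\ell\ne p$ be a prime for which there
are $\ell$th roots of unity $\zeta_1,\zeta_2,\zeta_3$ in $\Fb$, not all
equal, with $a_1\zeta_1+a_2\zeta_2+a_3\zeta_3=0$. Then the order of $q$
modulo $\ell$ is $O(\ell^{1/3+\eps})$. The number of such primes up to
$y$ is $O(y^{2/3+\eps})$.
\end{cor}

\section{Choosing the coordinates.}\label{coord}
We fix a system of size $n\ge2$ and degree at most $\delta$, and a point
$P$.

\begin{lem}\label{bezout}
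Let $a\ge0$ be an integer. Then $\dim_{\F_q}L(aD)\le a\delta+1$. If
$a\delta<d$, evaluation at $P$ is injective on $L(aD)$. If $m\ne0$ and
$g^m=1$, then $|m|\ge d/\delta$. In particular, for $m\ne0$ the order of
$g^m$ is at least $d/(\delta|m|)$.
\end{lem}
\begin{proof}
The dimension bound is standard. A nonzero element of $L(aD)$ has at most
$a\delta$ zeros, and if it vanishes at $P$ it vanishes at all $d$
conjugates of $P$. If $x^m(P)=\lambda\in\F_q^*$, we apply this to the
nonzero element $x^m-\lambda$ of $L(|m|D)$.
\end{proof}

For a commutative group $H$ we let $H^{q-1}$ be its subgroup of $(q-1)$th
powers.

\begin{lem}\label{index}
For every subgroup $H$ of $G$, the index $[H:H^{q-1}]$ divides $d$. After
exchanging $x_1$ and $x_2$ if necessary, the subgroup
$G':=G^{q-1}\langle g_2,\ldots,g_n\rangle$ has index at most $\sqrt d$ in
$G$.
\end{lem}
\begin{proof}
The first index is $\gcd(|H|,q-1)$, and $|H|$ divides
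$1+q+\cdots+q^{d-1}$, which is congruent to $d$ modulo $q-1$. The two
subgroups $G^{q-1}\langle g_j: j\ne i\rangle$, for $i=1,2$, together
generate the cyclic group $G$. Their indices are therefore coprime, and
both divide $d$.
\end{proof}

We call the system {\sl diagonal} if there are points $c_1,\ldots,c_n$ in
$X(\Fb)$ such that $\ord_{c_i}(x_j)\ne0$ exactly when $i=j$.

\begin{lem}\label{diag}
There is a diagonal system of size $n$ that consists of monomials in $x$
and whose degree is bounded in terms of $n$ and $\delta$. Its group at
$P$ is a subgroup of $G$.
\end{lem}
\begin{proof}
The map $m\mapsto{\rm div}(x^m)$ is injective. Hence there are
$c_1,\ldots,c_n$ for which the matrix $(\ord_{c_i}(x_j))$ has nonzero
determinant. Its entries have absolute value at most $\delta$. Take the
monomials whose exponent vectors are the columns of the adjugate matrix.
\end{proof}

We will also replace $\F_q$ by an extension $\F_{q^e}$. This preserves
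the degree of the system and the property of being diagonal. It replaces
$d$ by $d/\gcd(d,e)$, and $G$ by a quotient of $G$.

\section{Equidistribution of Frobenius orbits.}\label{equi}
The roots of unity in this section are complex. For an integer $b\ge2$
and a root of unity $\zeta$ of order prime to $b$, we let $A_b(\zeta)$ be
the mean of the periodic sequence $(\zeta^{b^j})_{j\ge0}$. We need the
following result from \cite{Bourgain}. The case of prime $M$ is due to
Bourgain, Glibichuk and Konyagin \cite{BGK}.

\begin{thm}[Bourgain]\label{bourgain}
For every $\eta>0$ there are $C,\gamma>0$ with the following property.
Let $M\ge2$ be any integer, $H$ a subgroup of $(\Z/M\Z)^*$ with
$|H|\ge M^\eta$, and $\zeta$ a primitive $M$th root of unity. Then
$|\sum_{h\in H}\zeta^h|\le CM^{-\gamma}|H|$.
\end{thm}

\begin{lem}\label{orbit}
Let $\eta,\omega>0$. There is an integer $\nu_0\ge1$, depending only on
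$\eta$ and $\omega$, such that the following holds. Let $\zeta$ be a root
of unity of order prime to $q$, let $f$ be the least period of
$(\zeta^{q^j})_j$, and let $\nu$ be the order of $\zeta^{q-1}$.
\begin{enumerate}
\item We have $f\le\nu$.
\item If $\nu>\nu_0$ and $f\ge\nu^\eta$, then $|A_q(\zeta)|\le\omega$.
\item If $\nu>1$, every prime factor of $\nu$ divides $q-1$, and
$q\not\equiv3\bmod4$, then $A_q(\zeta)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\theta=\zeta^{q-1}$ and $s_j=1+q+\cdots+q^{j-1}$, so that
$\zeta^{q^j}=\zeta\theta^{s_j}$. Then $f$ is the least $j>0$ with
$\nu\mid s_j$, and $s_0,\ldots,s_{f-1}$ are distinct modulo $\nu$. This
gives (1).

For (2), choose $b\equiv q\bmod\nu$ with $2\le b\le\nu+1$, and put
$M=(b-1)\nu$. Then $\nu\le M\le\nu^2$, and $b$ is prime to $M$. Since
$(b^j-1)/(b-1)\equiv s_j\bmod\nu$, the order of $b$ modulo $M$ is $f$,
and $f\ge M^{\eta/2}$. A surjection of finite cyclic groups is surjective
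on generators, so there is a primitive $M$th root of unity $\zeta_1$ with
$\zeta_1^{b-1}=\theta$. We have $\zeta_1^{b^j}=\zeta_1\theta^{s_j}$,
hence $|A_q(\zeta)|=|A_b(\zeta_1)|$. By Theorem~\ref{bourgain}, applied
with $\eta/2$, this is at most $\omega$ when $\nu$ is large enough.

Under the hypotheses of (3), the integers $s_j$ and $j$ have the same
valuation at every prime dividing $\nu$. So $f=\nu$, and $\theta^{s_j}$
runs through all $\nu$th roots of unity.
\end{proof}

\begin{prop}\label{extend}
Let $\eta,\omega>0$. There is a $C$, depending only on $\eta$ and
$\omega$, such that for every $N$ prime to $q$ there is a positive
integer $e\le CN^\eta$ with the following property: every $N$th root of
unity $\zeta$ satisfies $\zeta^{q^e}=\zeta$ or
$|A_{q^e}(\zeta)|\le\omega$.
\end{prop}
\begin{proof}
We construct even integers $e_0=2,e_1,\ldots$, and put
$N_i=\gcd(N,q^{e_i}-1)$. Suppose that the property fails for $e_i$ at a
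root of unity $\zeta$ of order $M$. Let $f$ and $\nu>1$ be as in
Lemma~\ref{orbit}, with $q^{e_i}$ in place of $q$, and put
$e_{i+1}=fe_i$. Then $N_{i+1}$ is a multiple of ${\rm lcm}(N_i,M)$, which
equals $\nu N_i$. So the construction stops, and the product of all the
$\nu$ that occur is at most $N$.

In a step with $\nu>\nu_0$ we have $f<\nu^\eta$, by (2). In a step with
$\nu\le\nu_0$ we have $f\le\nu_0$ by (1), and by (3) some prime
$\ell\le\nu_0$ divides $N_{i+1}$ but not $N_i$. There are at most $\nu_0$
steps of the second kind. Hence the last $e_i$ is at most
$2\nu_0^{\nu_0}N^\eta$.
\end{proof}

We say that $G$ is {\sl $\omega$-equidistributed} if every $|G|$th root
of unity $\zeta$ satisfies $\zeta^q=\zeta$ or $|A_q(\zeta)|\le\omega$. By
the proposition, this holds after an extension of $\F_q$ of degree at
most $C|G|^\eta$.

\section{Coordinates of small order.}\label{small}
The next result is a variant of the theorem of Voloch \cite{Voloch}
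quoted in the introduction, and the proof follows his. We give the
details because we need uniformity in $q$, and because orders are taken
modulo constants.

\begin{prop}\label{voloch}
Let $\delta\ge1$, $A>0$ and $0<\eps<1$. There is a
$d_0=d_0(p,\delta,A,\eps)$ such that the following holds. Let $u$ and $v$
be nonconstant elements of $\F_q(X)$ of degree at most $\delta$, and
suppose that some zero or pole of $v$ is neither a zero nor a pole of
$u$. Let $P$ be a point of degree $d\ge d_0$ at which $u$ and $v$ are
finite and nonzero. If $u(P)$ has order at most $d^{2-\eps}$ modulo
$\F_q^*$, then $v(P)$ has order greater than $d^A$ modulo $\F_q^*$.
\end{prop}
\begin{proof}
Write $u$ as a constant times a power of some $w$ in $\F_q(X)$, with the
exponent as large as possible. By Hilbert's Theorem~90, $w$ is not a
proper power in $\Fb(X)$. Let $r$ be the order of $w(P)$ modulo $\F_q^*$.
It is prime to $p$, and $d/\delta\le r\le\delta d^{2-\eps}$; the lower
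bound is proved as in Lemma~\ref{bezout}. Put
$J=\lfloor d^{1-\eps/2}\rfloor$, and fix an integer $s>4A/\eps$. We take
$d$ large, so that in particular $J\le r$.

We first find many conjugates of $w(P)$ that are small powers of one
element. For $t$ prime to $r$, put $b=w(P)^t$. For each conjugate $P'$ of
$P$ we can write uniquely
$$
w(P')=\lambda b^j,\qquad \lambda\in\F_q^*,\quad 1\le j\le r .
$$
For fixed $P'$, the exponent $j$ runs once through $(\Z/r\Z)^*$ when $t$
does. The number of $j\le J$ that are prime to $pr$ is at least
$J\varphi(r)/(2r)-2\tau(r)$, where $\tau$ is the divisor function. For
large $d$ this is at least $J\varphi(r)/(4r)$. We can therefore fix $t$
such that at least $dJ/(4r)$ of the conjugates $P'$ have $j\le J$ and
$p\nmid j$. Let $\Pi$ be the set of pairs $(\lambda,j)$ given by these
conjugates. Each pair comes from at most $\delta$ conjugates, so
$|\Pi|\ge d^{\eps/2}/(8\delta^2)$.

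Let $Z$ be the set of finite nonzero values that $w$ takes at the zeros
and poles of $v$. Then $1\le|Z|\le2\delta$. For $\pi=(\lambda,j)$ in
$\Pi$, put $Z(\pi)=\{z\in\Fb^*:\lambda z^j\in Z\}$. This is a union of
$|Z|$ cosets of the group $\mu_j$, which has order $j$. We claim that
there are $\pi_1,\ldots,\pi_s$ in $\Pi$ with
\begin{equation}\label{triangular}
Z(\pi_i)\not\subset Z(\pi_1)\cup\cdots\cup Z(\pi_{i-1})
\qquad(1\le i\le s).
\end{equation}
To see this, run through $\Pi$ in order of nondecreasing $j$, and keep a
pair if its set is not covered by the sets of the pairs already kept.
Suppose that fewer than $s$ pairs are kept, and put $a=2\delta s$. If
$(\lambda,j)$ is rejected, then a coset of $\mu_j$ is covered by at most
$a$ cosets of groups $\mu_{j'}$, where each $j'\le j$ belongs to a kept
pair. For one of these, $\gcd(j,j')\ge j/a$, so that $j/j'$ is a quotient
of two positive integers that are at most $a$. This leaves at most $sa^2$
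values of $j$. Fix one of them, and fix $z_0$ in $Z$. The sets
$\{z:\lambda z^j=z_0\}$, for $(\lambda,j)$ rejected, are disjoint, have
$j$ elements each, and lie in one set with at most $aj$ elements. So
there are at most $a$ such $\lambda$. Hence $|\Pi|\le s+sa^3$, which is
false for large $d$. This proves the claim.

Write $\pi_i=(\lambda_i,j_i)$, and let $P_i$ be a conjugate of $P$ that
gives $\pi_i$. The equations
$$
w(y_i)=\lambda_iz^{j_i}\qquad(1\le i\le s)
$$
define a closed subscheme of $\Gm\times X^s$ that is finite and flat over
$\Gm$, of degree at most $\delta^s$. Take an irreducible component over
$\F_q$ through $(b,P_1,\ldots,P_s)$, and let $Y$ be its regular
projective model. The function $v_i:=v(y_i)$ on $Y$ has degree at most
$\delta^{s+1}J$ over $\F_q$.

Let $(e_1,\ldots,e_s)$ be a nonzero integer vector. We show that
$f=\prod v_i^{e_i}$ is nonconstant. Let $i$ be the largest index with
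$e_i\ne0$. By \eqref{triangular} there is a $z$ in $Z(\pi_i)$ that lies
in no earlier $Z(\pi_{i'})$. Choose a zero or pole $y$ of $v$ with
$w(y)=\lambda_iz^{j_i}$. The curve defined in $\Gm\times X$ by the $i$th
equation is geometrically irreducible, because $w$ is not a proper power.
So our component maps onto it, and there is a geometric point of $Y$
above $(z,y)$. At this point $v_i$ has a zero or a pole, whereas the
$v_{i'}$ with $i'<i$ have neither. So $f$ has a zero or a pole.

Suppose now that all $|e_i|$ are at most $d^{\eps/4}$, and that
$\prod v(P_i)^{e_i}=\lambda\in\F_q^*$. Then $f-\lambda$ vanishes at a
closed point of $Y$ of degree at least $d$, so that
$d\le s\delta^{s+1}Jd^{\eps/4}$. This is false for large $d$. The
products $\prod v(P_i)^{e_i}$ with $0\le e_i\le d^{\eps/4}$ are therefore
distinct modulo $\F_q^*$. They are powers of $v(P)$, and there are more
than $d^A$ of them.
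\end{proof}

\section{Products of conjugate spaces.}\label{prod}
In this section and the next, the system is diagonal, of size $n\ge2$ and
degree at most $\delta$, and $d\ge n\delta$. We fix a power $Q>1$ of $p$
and an integer $k\ge1$, and put
$$
T=\lfloor d/(n\delta)\rfloor,\qquad B=\{0,\ldots,Q-1\}^n,\qquad
K=\{0\}\times\{0,\ldots,T-1\}^{n-1}.
$$
Let $h=(h_0,\ldots,h_{k-1})$ be an element of
$\{1,q,\ldots,q^{d-1}\}^k$. Choose $\kappa$ in $K$ and
$\beta_0,\ldots,\beta_{k-1}$ in $B$, uniformly and independently, and
form the random element
$$
\xi=g^\kappa\prod_{i=0}^{k-1}\bigl(g^{\beta_i}\bigr)^{h_iQ^i}
$$
of $G$. We let $E(h)$ be the probability that two independent copies of
$\xi$ are equal.

\begin{prop}\label{lower}
For every $h$ we have
$\displaystyle E(h)\ge\frac{T}{(n\delta Q)^k\,|G|}$.
\end{prop}
\begin{proof}
By Lemma~\ref{bezout}, the $x^\beta(P)$ with $\beta$ in $B$ span an
$\F_q$-subspace of $\F_q(P)$ of dimension at most $n\delta Q$. Raising to
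the power $h_iQ^i$ is an automorphism of the field $\F_q(P)$ that maps
$\F_q$ onto itself. It takes this subspace to an $\F_q$-subspace $W_i$ of
the same dimension. Let $W$ be the span of all products
$w_0\cdots w_{k-1}$ with $w_i$ in $W_i$. Then $\dim W\le(n\delta Q)^k$.

Let $S\subset G$ be the set of values of $\xi$. For $z$ in $G$, let
$I(z)$ be the set of $j$ with $0\le j<T$ and $zg_1^{-j}\in S$. Then
$\sum_z|I(z)|=T|S|$.

Fix $z$, and a representative $\tilde z$ of it in $\F_q(P)^*$. For each
$j$ in $I(z)$ there is, by the definition of $S$, a vector $m(j)$ in
$\{0,\ldots,T-1\}^n$ with first coordinate $j$ such that
$$
\tilde z\,x^{-m(j)}(P)\in W .
$$
The function $x^{-m(j)}$ has order $-j\ord_{c_1}(x_1)$ at $c_1$. These
orders are distinct, so the functions are linearly independent over
$\F_q$. They lie in $L(n(T-1)D)$, and $n(T-1)\delta<d$. By
Lemma~\ref{bezout} their values at $P$ are linearly independent too. So
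$|I(z)|\le\dim W$.

It follows that $T|S|\le(n\delta Q)^k|G|$. Finally, $E(h)\ge1/|S|$ by the
Cauchy--Schwarz inequality.
\end{proof}

\section{Collision probabilities.}\label{coll}
We now bound the mean of $E(h)$ over all $h$ from above. Put $R=Q^k$. Let
$U$ be the difference of two uniform points of $\{0,\ldots,R-1\}^n$, and
$V$ the difference of two uniform points of $K$, the four points being
independent. Let $\mathcal L$ be the set of subgroups of $\Z^n$ that are
generated by a subset of $B-B$. It is finite, and depends only on $n$ and
$Q$. For $\Lambda$ in $\mathcal L$ we put $G_\Lambda=\{g^m:m\in\Lambda\}$
and
$$
b_\Lambda=\frac{1}{|G_\Lambda^{q-1}|}\,
\Pr\bigl(U\in\Lambda\ \text{ and }\ g^{U+V}\in G_\Lambda^{q-1}\bigr).
$$

\begin{prop}\label{upper}
If $G$ is $Q^{-n}$-equidistributed, then the mean of $E(h)$ over all $h$
is at most $2^k\sum_{\Lambda\in\mathcal L}b_\Lambda$.
\end{prop}
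\begin{proof}
Let $\rho$ be the law of the difference of two independent uniform points
of $B$. It is supported on $B-B$, and $\rho(0)=Q^{-n}$. For a complex
character $\chi$ of $G$, let $\psi(\chi)$ be the expectation of
$\chi(g^V)$. Orthogonality of characters gives
$$
E(h)=\frac1{|G|}\sum_\chi\psi(\chi)\prod_{i=0}^{k-1}
\Bigl(\sum_u\rho(u)\,\chi(g^u)^{h_iQ^i}\Bigr).
$$
Here $\psi(\chi)$ and the sums in brackets are squares of absolute
values, hence nonnegative. The $h_i$ vary independently, and $|G|$
divides $q^d-1$. So the mean of $E(h)$ is
\begin{equation}\label{mean}
\frac1{|G|}\sum_\chi\psi(\chi)\prod_{i=0}^{k-1}a_i(\chi),
\qquad\text{where}\quad
a_i(\chi)=\sum_u\rho(u)\,A_q\bigl(\chi(g^u)^{Q^i}\bigr)\ge0 .
\end{equation}

For $\Lambda$ in $\mathcal L$ and any $\chi$, put
$$
F_\Lambda(\chi)=Q^{-n}+\sum_{u\in\Lambda}\rho(u)\chi(g^u).
$$
The sum on the right equals
$Q^{-2n}\sum_\Sigma|\sum_{\beta\in B\cap\Sigma}\chi(g^\beta)|^2$, with
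$\Sigma$ ranging over the cosets of $\Lambda$. So $F_\Lambda(\chi)>0$. We
can also write $F_\Lambda(\chi)=\sum_u\rho_\Lambda(u)\chi(g^u)$, where
$\rho_\Lambda$ is supported on $\Lambda$ and $0\le\rho_\Lambda\le2\rho$.

Given $\chi$, let $\Lambda(\chi)$ be the subgroup generated by the $u$ in
$B-B$ with $\chi(g^u)^{q-1}=1$. Let $u$ be in $B-B$, and put
$\zeta=\chi(g^u)^{Q^i}$. If $u$ lies in $\Lambda(\chi)$, then
$\zeta^q=\zeta$ and $A_q(\zeta)=\zeta$. Otherwise $\zeta^q\ne\zeta$,
because $Q$ is prime to $|G|$, and then $|A_q(\zeta)|\le Q^{-n}$ by
hypothesis. Therefore
$$
0\le a_i(\chi)\le F_{\Lambda(\chi)}\bigl(\chi^{Q^i}\bigr).
$$

A character with $\Lambda(\chi)=\Lambda$ is trivial on $G_\Lambda^{q-1}$.
By positivity, the contribution of these characters to \eqref{mean} is at
most
$$
\frac1{|G|}\sum_{\chi|_{G_\Lambda^{q-1}}=1}\psi(\chi)
\prod_iF_\Lambda\bigl(\chi^{Q^i}\bigr).
$$
By orthogonality, this equals
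$$
\frac1{|G_\Lambda^{q-1}|}\sum_{u_0,\ldots,u_{k-1}\in\Lambda}
\Bigl(\prod_i\rho_\Lambda(u_i)\Bigr)
\Pr\bigl(g^{V+\sum_iQ^iu_i}\in G_\Lambda^{q-1}\bigr).
$$
If the $u_i$ are independent with law $\rho$, then $\sum_iQ^iu_i$ has the
law of $U$, by uniqueness of expansions in base $Q$. So the last
expression is at most $2^kb_\Lambda$.
\end{proof}

To estimate the $b_\Lambda$ we use a simple counting lemma.

\begin{lem}\label{cube}
A coset of a subgroup of index $a$ in $\Z^r$ has at most
$2^rS^r/\min(a,S)$ points in a product of $r$ intervals of $S$
consecutive integers.
\end{lem}
\begin{proof}
The subgroup has a triangular basis whose diagonal entries
$a_1,\ldots,a_r$ are positive and have product $a$. Choosing the
coordinates one at a time, we find at most
$\prod_j\lceil S/a_j\rceil\le2^rS^r/\prod_j\min(a_j,S)$ points. The last
product is at least $\min(a,S)$.
\end{proof}

We apply this lemma to $U$ and $V$ by fixing the point that is
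subtracted.

\begin{prop}\label{terms}
Suppose that $\sqrt d\le R\le d$, and that $[G:G']\le\sqrt d$, with $G'$
as in Lemma~\ref{index}. Let $\Lambda$ in $\mathcal L$ have rank $r$, and
put $\sigma_\Lambda=\Pr(g^V\in G_\Lambda)$. The following hold, with
implied constants depending only on $n$, $\delta$ and $Q$.
\begin{enumerate}
\item If $r=0$, then $b_\Lambda=R^{-n}T^{1-n}$.
\item If $r=n$, then $b_\Lambda\ll1/|G|$.
\item If $0<r<n$, then
$b_\Lambda\ll d\,R^{r-n-1}\sigma_\Lambda/|G_\Lambda|$.
\item If $\Lambda\not\subset\{0\}\times\Z^{n-1}$, then
$\sigma_\Lambda\ll1/d+1/[G:G_\Lambda]$.
\end{enumerate}
\end{prop}
\begin{proof}
Note that $T\gg d$. In case (1), the event that defines $b_\Lambda$ is
that $U=0$ and $g^V=1$. By Lemma~\ref{bezout}, the second condition means
that $V=0$.

For (2), put $a=[G:G']$ and $a'=[G':G^{q-1}]$. Then $a\le R$, and
$a'\le d$ by Lemma~\ref{index}. Suppose that $g^{U+V}$ lies in $G^{q-1}$.
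Then $g^U$ lies in $G'$, which has probability $O(1/a)$ by
Lemma~\ref{cube}. Given such a $U$, the vector $V$ must lie in one coset
of a subgroup of index $a'$ in $\{0\}\times\Z^{n-1}$, which has
probability $O(1/a')$. The index of $\Lambda$ in $\Z^n$ is bounded, so
$|G_\Lambda^{q-1}|\gg|G^{q-1}|=|G|/(aa')$. This gives (2).

For (3), put $a=[G_\Lambda:G_\Lambda^{q-1}]$, so that $a\le d$. The event
that defines $b_\Lambda$ implies that $g^V$ lies in $G_\Lambda$. Given
such a $V$, it confines $U$ to one coset of a subgroup of index $a$ in
$\Lambda$. In the coordinates given by a fixed basis of $\Lambda$, the
points of a coset of $\Lambda$ in $\{0,\ldots,R-1\}^n$ lie in a cube of
side $O(R)$. By Lemma~\ref{cube}, the conditional probability is
$O(R^{r-n}/\min(a,R))$. We conclude by using $\min(a,R)\ge aR/d$ and
$a|G_\Lambda^{q-1}|=|G_\Lambda|$.

In case (4), the sum of $\Lambda$ and $\{0\}\times\Z^{n-1}$ has bounded
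index in $\Z^n$. Hence the kernel of the map
$\{0\}\times\Z^{n-1}\to G/G_\Lambda$ has index $\gg[G:G_\Lambda]$, and
Lemma~\ref{cube} applies.
\end{proof}

\section{Proof of the main results.}\label{proofs}
We treat Theorems~\ref{thmA} and~\ref{thmB} together, assuming by
induction that Theorem~\ref{thmA} holds for all sizes $r$ with
$2\le r<n$. Fix $0<\eps<1/4$. From now on, implied constants and the
meaning of ``large'' depend only on $p$, $n$, $\delta$ and $\eps$. We may
suppose that $d$ is large. As $\eps$ is arbitrary, it suffices to prove
the theorems with $\eps$ replaced by a multiple of it that depends only
on $n$.

By Lemma~\ref{diag} we may assume, after increasing $\delta$, that the
system is diagonal. We may also assume that $|G|\le d^{2n}$. Let $Q$ be
the least power of $p$ with
$$
Q\ge(2n\delta)^{2/\eps}.
$$
We apply Proposition~\ref{extend} with $N=|G|$, $\eta=\eps/(2n)$ and
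$\omega=Q^{-n}$, and replace $\F_q$ by the resulting extension, which has
degree $O(d^\eps)$. The new degree of $P$ is $\gg d^{1-\eps}$. These
operations replace $G$ by a subquotient, so they preserve the hypothesis
of Theorem~\ref{thmB}. We now write $q$, $d$ and $G$ for the new data.
Then $G$ is $Q^{-n}$-equidistributed and $|G|\le d^{4n}$. By
Lemma~\ref{index} we may assume that $[G:G']\le\sqrt d$. It remains to
show that
\begin{equation}\label{goal}
|G|\gg d^{\,n+1-(n+1)\eps},
\end{equation}
and that $|G|\gg d^{\,2n-1-n\eps}$ if $|G|$ is $1$ or a prime.

Let $k$ be the largest integer with $Q^k\le d^{1-\eps}$, and put $R=Q^k$.
Then
$$
d^{1-\eps}\ll R\le d^{1-\eps},\qquad R\ge\sqrt d,\qquad
(2n\delta)^k\le d^{\eps/2}.
$$
Propositions~\ref{lower} and~\ref{upper} together give
$$
\sum_{\Lambda\in\mathcal L}b_\Lambda\ \ge\ \frac{T}{(2n\delta)^kR\,|G|}
\ \gg\ \frac{d^{\eps/2}}{|G|}.
$$
The set $\mathcal L$ has bounded size, so we can choose $\Lambda$ in it
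with $b_\Lambda\gg d^{\eps/2}/|G|$. Let $r$ be its rank. As $d$ is large,
Proposition~\ref{terms}(2) shows that $r<n$.

If $r=0$, then Proposition~\ref{terms}(1) gives
$|G|\gg R^nT^{n-1}\gg d^{\,2n-1-n\eps}$. Since $2n-1\ge n+1$, both
assertions follow.

Suppose now that $0<r<n$. Proposition~\ref{terms}(3) gives
\begin{equation}\label{key}
[G:G_\Lambda]\,\sigma_\Lambda\ \gg\ d^{\eps/2}\,\frac{R^{n-r+1}}{d}\ \ge\
d^{\eps/2}.
\end{equation}
In particular $G_\Lambda\ne G$. Also $|G_\Lambda|\gg d$ by
Lemma~\ref{bezout}, so $G_\Lambda$ is not trivial. Hence this case does
not occur if $|G|$ is $1$ or a prime, and Theorem~\ref{thmB} is proved.

For Theorem~\ref{thmA}, we deduce from \eqref{key} that
$$
|G|\gg d^{\,n-r-n\eps}\,|G_\Lambda|/\sigma_\Lambda .
$$
So \eqref{goal} follows once we know that
$|G_\Lambda|/\sigma_\Lambda\gg d^{\,r+1-\eps}$. There are three cases.

If $r\ge2$, the monomials given by a fixed basis of $\Lambda$ form a
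system of size $r$ and bounded degree, whose group is $G_\Lambda$. The
induction hypothesis gives $|G_\Lambda|\gg d^{\,r+1-\eps}$, and
$\sigma_\Lambda\le1$.

If $\Lambda=\Z m$ with $m_1=0$, then $c_1$ is a zero or pole of $x_1$,
and is neither a zero nor a pole of $x^m$. Both functions have bounded
degree, and $g_1$ has order at most $d^{4n}$. Proposition~\ref{voloch},
with $u=x^m$, $v=x_1$ and $A=4n$, gives $|G_\Lambda|>d^{2-\eps}$.

If $\Lambda=\Z m$ with $m_1\ne0$, then
$\sigma_\Lambda\ll1/d+1/[G:G_\Lambda]$ by Proposition~\ref{terms}(4). By
\eqref{key} the second term is $O(d^{-\eps/2}\sigma_\Lambda)$, so that
$\sigma_\Lambda\ll1/d$ for large $d$. Together with $|G_\Lambda|\gg d$,
this gives $|G_\Lambda|/\sigma_\Lambda\gg d^2$. The proof of
Theorem~\ref{thmA} is complete.

\medskip
We end with the corollaries. For Corollary~\ref{cor1}, let $X$ be the
smooth projective model of $C$. The coordinates form a system on $X$. A
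point of $C$ of degree $d$ and order $N$ lifts to a point of $X$ of
degree at least $d$, outside the support of $D$, and there $|G|$ divides
$N$. So the two theorems apply.

For Corollary~\ref{cor2}, apply Theorem~\ref{thmA} to the system
$(f_1,f_2)$ on the projective line, at a root of the common factor.
Again $|G|$ divides $N$.

In Corollary~\ref{cor3}, the point $(\zeta_1/\zeta_3,\zeta_2/\zeta_3)$
lies on the nondegenerate line $a_1x+a_2y+a_3=0$. Its order is $\ell$,
and its degree is the order of $q$ modulo $\ell$. So the first assertion
follows from Corollary~\ref{cor1}. Consequently all the primes
$\ell\le y$ in question divide $\prod_{j\le J}(q^j-1)$ for some
$J=O(y^{1/3+\eps/2})$. This product has $O(J^2)$ prime factors, which
gives the second assertion.

\end{document}
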